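\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\d{{\rm d}}
\def\E{{\mathbb E}}
\def\Prob{{\rm Prob}}
\def\Re{{\rm Re}\,}

\begin{document}

\title{\bf The Local Time Distribution on a Graph:\\
Uniform Asymptotics and Optimal Bounds\\ at Finite Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the local time $T$ spent at a point, up to time $t$, by a Brownian
particle on a graph. We obtain its density with a relative error $O(1/t)$,
uniformly over all $T>0$. We then prove that, at every finite time and for a
given total length, the segment maximizes the average of every increasing
convex function of $T$. Its tail probabilities bound those of any other graph
up to a factor $e$. The same argument proves the Faber--Krahn inequality for
the heat content of a graph at all times.
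\end{abstract}

\vskip1cm
A molecule wandering in a network of pores or vessels often acts at one place
only, such as a catalytic site or a receptor. Its effect then depends on how
long it stays near that place, and this is measured by the local time. In
practice the observation time is finite, and little may be known about the
network beyond its size. Two questions arise. How accurately can one describe
the distribution of the local time on a known network? And what is the worst
that can happen on an unknown one?

For Brownian motion along the links of a graph, Comtet, Desbois and Majumdar
\cite{CDM} expressed the Laplace transform of the local time density $P(T,t)$
through the Green's function. Inserting a scaling form, they found the function
$\Phi$ in the large deviation law $P(T,t)\sim\exp[-t\Phi(T/t)]$. Other
functionals have since been treated on graphs \cite{CDT}, and the joint density
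of the local times is known for Markov chains \cite{BHK}. The large deviation
law fixes only the leading order of $\ln P$. At fixed $T/t$ a prefactor can be
obtained by the classical saddle point method \cite{Da}. For general inverse
subordinators, Ascione, Savov and Toaldo \cite{AST} proved uniform asymptotics
with rates of convergence, in the region where $T$ is larger than its typical
value.

On the second question, the known optimal bounds concern quantities which govern
the limit $t\to\infty$. At fixed total length the segment is extremal for the
lowest eigenvalue \cite{Ni,Fr,KKT} and for the torsional rigidity \cite{MP}. The
proofs rely on variational principles which have no known counterpart at finite
time. Even for the heat content \cite{BM}, which gives the probability that a
particle started at random has $T=0$, extremality of the segment was proved by
Bifulco and T\"aufer \cite{BT} only for large times and, with rationally
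dependent lengths, for small times. They left the case of all times open.

This Letter answers both questions. Eq.~(\ref{main1}) gives $P(T,t)$ with a
relative error $O(1/t)$ on the whole half-line $T>0$. This includes a layer
$T\sim1/t$ where the usual saddle point formula fails. The same formula obeys a
second error bound whose constant does not depend on the graph.
Eqs.~(\ref{main2}) and (\ref{tail}) compare the distribution, at every time,
with that on a segment, or on a ring if the graph has no bridge. The problem of
Ref.~\cite{BT} is solved in Eq.~(\ref{heat}).

\vskip.4cm
We first fix the setting and collect the facts that we need.

The graph $\cal G$ is connected and has finitely many links. Until further
notice its total length $l$ is finite. The particle has generator
$\frac12\d^2/\d x^2$ on each link. At the vertices, functions are continuous and
their outgoing derivatives add up to zero (Kirchhoff conditions). The particle
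starts from a vertex $O$ of coordination $m_0$, and
$T=\int_0^t\delta_O(x(t'))\,\d t'$ is its occupation density at $O$ with respect
to length. We write $\E$ for the average over paths. The letters $K$ and $c$
denote positive constants which may change from line to line and never depend
on $T$ or $t$.

Let $G_\gamma(x)$ be the Green's function of $\gamma-\frac12\Delta$ with source
at $O$, and put $\lambda(\gamma)=1/G_\gamma(O)$. The formula of Ref.~\cite{CDM}
reads
\be\label{cdm}
\int_0^\infty\d t\;e^{-\gamma t}P(T,t)=\frac{\lambda(\gamma)}{\gamma}\,
e^{-T\lambda(\gamma)} .
\ee
Equivalently, the time $\tau_a$ at which the local time passes the value $a$ is
a subordinator with $\E\,e^{-\gamma\tau_a}=e^{-a\lambda(\gamma)}$ \cite{Be}.

The function $\psi_\gamma(x)=\lambda G_\gamma(x)$ is the Laplace transform of
the hitting time of $O$ from $x$. It equals $1-\gamma(H_D+\gamma)^{-1}1$, where
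$H_D$ is $-\frac12\Delta$ with a Dirichlet condition at $O$. Introduce the heat
content
\be
Q(t)=\int_{\cal G}\d x\;e^{-tH_D}1=\sum_{j\ge0}w_j\,e^{-\omega_jt},
\qquad w_j>0,\quad\sum_jw_j=l .
\ee
Here $0<\omega_0<\omega_1<\cdots$ are the eigenvalues of $H_D$ whose eigenspaces
are not orthogonal to the constants. The lowest eigenvalue is among them. Since
$\int G_\gamma=1/\gamma$, we have $\lambda/\gamma=\int\psi_\gamma$, that is
\be\label{spec}
\frac{\lambda(\gamma)}{\gamma}=l-\gamma\int_0^\infty\d t\;e^{-\gamma t}Q(t)
=\int\frac{\rho(\d\omega)}{\gamma+\omega},\qquad
\rho=\sum_jw_j\omega_j\,\delta_{\omega_j}.
\ee

One also has $G_\gamma(O)=2(M^{-1})_{OO}$, where $M$ is a matrix indexed by the
vertices \cite{CDM}. A link of length $d$ adds
$\sqrt{2\gamma}\coth(d\sqrt{2\gamma})$ to the diagonal entries of its two ends
and $-\sqrt{2\gamma}/\sinh(d\sqrt{2\gamma})$ to the entries joining them. For
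large $\gamma$, the matrix $M/\sqrt{2\gamma}$ tends to the diagonal matrix of
coordinations. Hence
\be\label{large}
\lambda(\gamma)=m_0\sqrt{\gamma/2}\;[1+o(1)]\qquad\mbox{as }|\gamma|\to\infty,
\quad|\arg\gamma|\le3\pi/4 .
\ee
The inversion integral of (\ref{cdm}) therefore converges absolutely, and its
contour may be bent along the directions $\pm2\pi/3$. It gives the continuous
version of the density, which is the one we use.

\vskip.6cm
We now carry out this inversion. Put $y=T/t$. By (\ref{spec}), $\lambda'$
decreases from $\infty$ to $0$ on $(-\omega_0,\infty)$, so there is a unique
$\gamma_y$ in this interval with $y\lambda'(\gamma_y)=1$. Define
\be\label{defs}
\Phi(y)=-\gamma_y+y\lambda(\gamma_y),\qquad\epsilon=\gamma_y+\omega_0,\qquad
z=T\epsilon^2|\lambda''(\gamma_y)| .
\ee
Thus $\Phi(y)=\max_{\gamma>-\omega_0}[-\gamma+y\lambda(\gamma)]$ is the function
of Ref.~\cite{CDM}. Set $\gamma=\gamma_y+\epsilon\zeta$ and
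$r=\epsilon/(\gamma_y+\omega)\in(0,1]$. From (\ref{spec}) and
$t=T\lambda'(\gamma_y)$ we get
\[
\gamma t-T\lambda(\gamma)=-t\Phi(y)+T\epsilon^2\int
\frac{\omega\,\rho(\d\omega)}{(\gamma_y+\omega)^3}\,\frac{\zeta^2}{1+r\zeta}.
\]
Let $\langle\cdot\rangle_1$ and $\langle\cdot\rangle_2$ be the normalized
averages with weights $\omega\rho(\d\omega)/(\gamma_y+\omega)^3$ and
$\rho(\d\omega)/(\gamma_y+\omega)$. Then, exactly,
\be\label{J}
P(T,t)=\epsilon\,\frac{\lambda(\gamma_y)}{\gamma_y}\,e^{-t\Phi(y)}J,\qquad
J=\int\frac{\d\zeta}{2\pi i}\left\langle\frac1{1+r\zeta}\right\rangle_2
\exp\left[\frac z2\left\langle\frac{\zeta^2}{1+r\zeta}\right\rangle_1\right],
\ee
where $\lambda/\gamma$ stands for $l$ at $\gamma=0$. Apart from $z$, the graph
enters $J$ only through two probability distributions for $r$. If both are
concentrated at $r=0$, then $J=(2\pi z)^{-1/2}$. If both are concentrated at
$r=1$, the circle $\zeta=e^{i\theta}-1$ gives
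\be\label{bessel}
J=\int_{-\pi}^{\pi}\frac{\d\theta}{2\pi}\,e^{-z(1-\cos\theta)}=e^{-z}I_0(z).
\ee
This function is at least $c(1+z)^{-1/2}$, and equals
$(2\pi z)^{-1/2}[1+O(1/z)]$ for large $z$. We shall show that it approximates
$J$ in all cases.

The following form of Laplace's method will be used three times. Let $q$ be a
real even function on $[-\theta_0,\theta_0]$, with $\theta_0\le\pi$. Let $A$ and
$B$ be complex functions bounded by $\eta$ together with their first four
derivatives, with $A(0)=B(0)=B'(0)=B''(0)=0$. Assume that $q\ge c\theta^2$ and
$q-\Re B\ge c\theta^2$. Then for all $z>0$
\be\label{lap}
\left|\int_{-\theta_0}^{\theta_0}\d\theta\;e^{-zq}\left[(1+A)e^{zB}-1\right]
\right|\le\frac{K\eta(1+\eta)}{(1+z)^{3/2}},
\ee
where $K$ depends only on $c$. To see this, write the bracket as
$A+zB+A(e^{zB}-1)+(e^{zB}-1-zB)$. The linear term of $A$ and the cubic term of
$B$ integrate to zero by parity. The rest of the integrand is bounded by a
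constant times $\eta(1+\eta)(\theta^2+z\theta^4+z^2\theta^6)e^{-cz\theta^2}$,
and (\ref{lap}) follows.

\vskip.2cm
Our first estimate of $J$ holds for any two distributions of $r$. Take a contour
symmetric about the real axis. Its upper half goes straight from $0$ to $i$,
then along the unit circle to $e^{2\pi i/3}$, then radially to infinity. On the
part $\zeta=i\theta$, $|\theta|\le1$, we have
\[
\Re\frac{\zeta^2}{1+r\zeta}=-\frac{\theta^2}{1+r^2\theta^2}\le-\frac{\theta^2}2 .
\]
So (\ref{lap}) applies with $q=\theta^2/2$, $c=1/4$ and a numerical constant
$\eta$. On the arc and the ray, write $\zeta=Re^{i\phi}$. There
$|1+r\zeta|\ge\sqrt3/2$ and
\[
\Re\frac{\zeta^2}{1+r\zeta}=\frac{R^2(\cos2\phi+rR\cos\phi)}{|1+r\zeta|^2}
\le-\frac R4 .
\]
These parts contribute at most a numerical constant times $(1+1/z)e^{-z/8}$.
Thus $J=(2\pi z)^{-1/2}+O(z^{-3/2})$ for $z\ge1$, and $J=O(1/z)$ for $z\le1$.
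With a constant $K_0$ that is the same for all graphs,
\be\label{univ}
\left|\frac{J}{e^{-z}I_0(z)}-1\right|\le\frac{K_0}z .
\ee
The ratio $z/t=\epsilon^2|\lambda''(\gamma_y)|/\lambda'(\gamma_y)$ is a positive
continuous function of $y$. It grows like $\gamma_y/2$ as $y\to\infty$, because
Cauchy's formula allows us to differentiate (\ref{large}). For any $y_0>0$, the
error (\ref{univ}) is therefore at most $K/t$ throughout $y\ge y_0$.

\vskip.2cm
Small $y$ needs another contour, since $z$ may then stay bounded as
$t\to\infty$. When $y\to0$ the first pole dominates (\ref{spec}), and
\be\label{small}
\epsilon=\omega_0\sqrt{w_0y}\,[1+O(y)],\quad z=2\epsilon t\,[1+O(y)],\quad
\Phi(y)=\omega_0-2\epsilon+O(y).
\ee
Let $g=\omega_1-\omega_0$, and take $y_0$ so small that $\epsilon<g/4$ for
$y\le y_0$. In the $\gamma$ plane, deform the contour into the circle
$|\gamma+\omega_0|=\epsilon$ and the two rays leaving $-\omega_0-g/2$ in the
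directions $\pm2\pi/3$.

On the circle, $\zeta=e^{i\theta}-1$. The integrand is that of (\ref{bessel})
multiplied by $(1+A)e^{zB}$, with
\[
A=\left\langle\frac{(1-r)\zeta}{1+r\zeta}\right\rangle_2,\qquad
B=\frac12\left\langle\frac{(1-r)\zeta^3}{(1+\zeta)(1+r\zeta)}\right\rangle_1 .
\]
The first pole has $r=1$ and drops out of $A$ and $B$. The other poles have
$r<1/4$, and their total weight in either average is $O(\epsilon)$. For small
$y_0$ we may thus use (\ref{lap}) with $q=1-\cos\theta$ and $\eta=O(\epsilon)$.
The circle gives $e^{-z}I_0(z)$ with a relative error at most $K\epsilon/(1+z)$.
By (\ref{small}) this is at most $K/t$.

The rays do not depend on $y$. Along them $\lambda/\gamma$ is bounded and
$\Re\lambda$ is bounded below, so they contribute at most
$Kt^{-1}\exp[-(\omega_0+g/2-Ky)t]$ to $P$. Reduce $y_0$ until
$\Phi(y)+Ky\le\omega_0+g/4$. Since
$\epsilon\lambda(\gamma_y)/\gamma_y\ge w_0\omega_0$ and $z\le Kt$, their
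relative contribution is at most $Kt^{-1}(1+z)^{1/2}e^{-gt/4}\le K/t$.

\vskip.2cm
We have proved that, {\em on every finite graph and for all $T>0$ and $t>0$},
\be\label{main1}
\boxed{\;P(T,t)=\epsilon\,\frac{\lambda(\gamma_y)}{\gamma_y}\;e^{-z}I_0(z)\;
e^{-t\Phi(T/t)}\,(1+{\cal R}),\qquad
|{\cal R}|\le\min\left(\frac Kt,\frac{K_0}z\right)\;}
\ee
where $K$ depends only on $({\cal G},O)$ and $K_0$ is an absolute constant. This
is our first main result. Saddle point approximations built on a non-Gaussian
reference law are familiar in statistics \cite{WBB}. Here the choice
(\ref{defs}) of $z$ makes the error uniform. Three regimes can be read off.

\vskip.2cm\noindent
i) For $y\ge y_0>0$, however large $y$ may be,
\be\label{gauss}
P(T,t)=\frac{\lambda(\gamma_y)}{\gamma_y}\,
\frac{e^{-t\Phi(y)}}{\sqrt{2\pi T|\lambda''(\gamma_y)|}}\;[1+O(1/t)] .
\ee
Near the typical value $y=1/l$, Eq.~(\ref{spec}) gives
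$\Phi\approx(y-1/l)^2/C$ with $C=4l^{-3}\int_0^\infty Q\,\d t$, and the
prefactor reduces to $(\pi Ct)^{-1/2}$.

\vskip.2cm\noindent
ii) For $1/t\ll T\ll t$, the right hand side of (\ref{gauss}) is still the
leading term. Its relative error, however, is of order $1/z\propto(Tt)^{-1/2}$.
The Bessel function brings it back to $O(1/t)$.

\vskip.2cm\noindent
iii) When $Tt$ stays bounded, (\ref{gauss}) fails at leading order.
Eqs.~(\ref{small}) and (\ref{main1}) give instead
\be\label{layer}
P(T,t)=w_0\omega_0\,e^{-\omega_0t}\,I_0\!\left(2\omega_0\sqrt{w_0Tt}\right)
[1+O(1/t)] .
\ee
In physical terms, the particle makes only a few long excursions away from $O$,
too few for Gaussian statistics to set in.

\vskip.6cm
We turn to the second question, where $\lambda(\gamma)$ is not known. Consider
subsets $\Omega$ of the graph whose closure avoids $O$ and whose boundary
consists of finitely many points inside the links. Let $n(s)$, $0<s<l$, be a
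step function with positive integer values and finitely many steps, such that
\be\label{iso}
\mbox{every such $\Omega$ of length $s$ has at least $n(s)$ boundary points.}
\ee
The choice $n\equiv1$ is always allowed. The choice $n\equiv2$ is allowed if
there is no bridge, that is, no link whose cutting disconnects the graph.

To $n(s)$ we associate a chain ${\cal G}_*$ of total length $l$. A step of
height $n$ and width $b$ becomes a bundle of $n$ parallel links of length $b/n$.
The bundles are joined in series, and $O$ is the end $s=l$. A star marks the
quantities of the chain. For $n\equiv1$ the chain is a segment with $O$ at one
end, and for $n\equiv2$ it is a ring. In these two cases
\be\label{lstar}
\lambda_*(\gamma)=n\sqrt{\gamma/2}\,\tanh\left(l\sqrt{2\gamma}/n\right).
\ee
In general the Green's function $G^*_\gamma$ depends only on the total length
$s$ lying farther from $O$ than the given point. On such functions the generator
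is $\frac12\partial_sn^2\partial_s$, with a Neumann condition at $s=0$.

Recall that a function $F$ on $(0,\infty)$ is completely monotone if
$(-1)^jF^{(j)}\ge0$ for all $j\ge0$. By Bernstein's theorem these functions are
the Laplace transforms of positive measures, and so their products are
completely monotone too \cite{SSV}. All our bounds on finite graphs come from
the following statement:
\be\label{D}
D(\gamma)=\frac1\gamma\left[\frac{\lambda(\gamma)}{\lambda_*(\gamma)}-1\right]
\quad\mbox{is completely monotone.}
\ee

To prove it we compare integrals over level sets, following Talenti and Bandle
\cite{Ta}, and we iterate the resolvent, following V\'azquez \cite{Va}. Level
sets on graphs were used for eigenvalues in Ref.~\cite{Fr}. The new element is
the problem to which we apply these tools. We hold the point $O$ of $\cal G$ at
the time-dependent density that a particle would have at $O$ {\em on the chain},
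and show that $\cal G$ then always contains at least a unit mass. The imposed
density decreases in time, so the solution need not be largest at $O$. The
levels above and below its value at $O$ must be treated separately.

Fix $\gamma>0$. Define $u_j$ on $\cal G$ and $v_j$ on $[0,l]$ by the expansions
\be\label{gen}
\frac{\gamma\,\psi_{\gamma(1-\xi)}(x)}{\lambda_*(\gamma(1-\xi))}
=\sum_{j\ge0}\xi^ju_j(x),\qquad
\gamma\,G^*_{\gamma(1-\xi)}(s)=\sum_{j\ge0}\xi^jv_j(s).
\ee
With $u_{-1}=v_{-1}=0$, they satisfy
\be\label{rec}
\gamma u_j-\tfrac12u_j''=\gamma u_{j-1},\qquad
\gamma v_j-\tfrac12(n^2v_j')'=\gamma v_{j-1},\qquad u_j(O)=v_j(l),
\ee
and $u_j$ obeys Kirchhoff conditions at all vertices other than $O$. Moreover
$u_j>0$, since $\psi_\gamma$ is the Laplace transform of a probability law and
$1/\lambda_*$ is that of a positive heat kernel. Integrating (\ref{gen}) gives
\be\label{mass}
\int_0^lv_j\,\d s=1,\qquad
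\gamma D(\gamma(1-\xi))=\sum_{j\ge0}\xi^j\left(\int_{\cal G}u_j\,\d x-1\right).
\ee
Hence (\ref{D}) will follow if $\int u_j\ge1$ for all $j$.

We need a minimum principle. Let $Y$ be $C^1$ on $[0,s_0]$ with $Y(0)=0$.
Suppose that, outside a finite set, $Y$ is $C^2$ and
$\frac12n^2Y''\le\gamma Y$. If $Y(s_0)\ge0$ or $Y'(s_0)\ge0$, then $Y\ge0$.
Otherwise $Y$ would have a negative minimum at a point $s_1$ with
$Y'(s_1)\ge0$. Between the preceding zero and $s_1$ it would be concave, hence
nondecreasing, which is impossible.

On the chain, put $V_j(s)=\int_0^sv_j$. Integration of (\ref{rec}) yields
\be\label{V}
\gamma V_j-\tfrac12n^2V_j''=\gamma V_{j-1}.
\ee
The differences $Z_j=V_j-V_{j-1}$, with $Z_{-1}=0$, satisfy the same recursion.
They vanish at $0$ and are nonnegative at $l$. By induction and the minimum
principle, $Z_j\ge0$. Since $v_j'=2\gamma Z_j/n^2$, we obtain
\be\label{mono}
v_j(s)\le v_j(l)=u_j(O).
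\ee

On the graph, let $U_j(s)$ be the smallest integral of $u_j$ over a set of
length $s$, and let $\mu(\sigma)$ be the length of
$\Omega_\sigma=\{u_j<\sigma\}$. On each link $u_j$ is a nonzero solution of
$(\gamma-\frac12\partial_x^2)^{j+1}u=0$. It is therefore analytic and not
constant, and has finitely many critical points. As $\cal G$ is connected, $\mu$
is a continuous increasing bijection from $[\min u_j,\max u_j]$ to $[0,l]$. For
$s=\mu(\sigma)$ we have $U_j(s)=\int_{\Omega_\sigma}u_j$ and $U_j'(s)=\sigma$,
so $U_j$ is $C^1$. If $\sigma$ is not one of the finitely many values taken at
critical points or vertices, then
\be\label{coarea}
\frac1{U_j''(s)}=\mu'(\sigma)=\sum_{x:\,u_j(x)=\sigma}\frac1{|u_j'(x)|}.
\ee

We show by induction that $U_j\ge V_j$, starting from $U_{-1}=V_{-1}=0$. Let
$Y=U_j-V_j$ and $s_0=\mu(u_j(O))$. For $s\ge s_0$, Eq.~(\ref{mono}) gives
\be\label{above}
Y'(s)\ge u_j(O)-v_j(s)\ge0 .
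\ee
For $s<s_0$ the closure of $\Omega_\sigma$ avoids $O$. We integrate (\ref{rec})
over $\Omega_\sigma$, where the vertex terms cancel:
\[
\gamma U_j(s)-\frac12\sum_{x:\,u_j(x)=\sigma}|u_j'(x)|
=\gamma\int_{\Omega_\sigma}u_{j-1}\ge\gamma U_{j-1}(s)\ge\gamma V_{j-1}(s).
\]
The sum has at least $n(s)$ terms by (\ref{iso}). By (\ref{coarea}) and the
Cauchy--Schwarz inequality it is at least $n^2U_j''$. Subtracting (\ref{V}), we
find $\frac12n^2Y''\le\gamma Y$ on $(0,s_0)$ outside a finite set. Since
$Y'(s_0)\ge0$, the minimum principle gives $Y\ge0$ on $[0,s_0]$, and
(\ref{above}) extends this to $[0,l]$. The induction is complete. At $s=l$ it
says $\int u_j\ge1$, which proves (\ref{D}).

\vskip.4cm
It remains to translate (\ref{D}) into a statement on the local time. Let
$a\ge0$ and $(T-a)_+=\max(T-a,0)$. By (\ref{cdm}), the Laplace transform in $t$
of $\E(T-a)_+$ is $e^{-a\lambda}/(\gamma\lambda)$. One checks the identity
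\be\label{factor}
\frac{e^{-a\lambda_*}}{\gamma\lambda_*}-\frac{e^{-a\lambda}}{\gamma\lambda}
=D(\gamma)\left[\frac{e^{-a\lambda}}{\lambda}+F_a(\gamma)\right],\qquad
F_a=\int_0^a\d b\;e^{-b\lambda}\,e^{-(a-b)\lambda_*}.
\ee
The exponentials are Laplace transforms of probability laws, and $1/\lambda$ is
that of the heat kernel at $O$. The right hand side is thus completely monotone.
Hence $\E_*(T-a)_+-\E(T-a)_+$, which is continuous in $t$, is nonnegative. An
increasing convex function on $[0,\infty)$ is a constant plus a positive
superposition of the functions $(T-a)_+$. We conclude that, {\em for every graph
satisfying (\ref{iso}), every $t>0$ and every increasing convex $f$},
\be\label{main2}
\boxed{\;\E f(T)\le\E_*f(T)\;}
\ee
This is our second main result. It covers all moments and all positive
exponential moments. For $n\equiv1$ and $n\equiv2$ the chain belongs to the class
considered, so the bound is optimal for each $f$ and each $t$. The segment is
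extremal among all graphs of length $l$, and the ring among those without a
bridge. Convexity cannot be dropped: if $C<C_*$, regime i) shows that
$\Prob(T>t/l-\sqrt t)$ is eventually larger on the graph than on the chain.

\vskip.2cm
Tail probabilities can nevertheless be compared up to a constant. Let
$S(a)=\Prob_*(T>a)=\Prob_*(\tau_a\le t)$. We use a theorem of Esary, Marshall and
Proschan \cite{EMP}: if the jumps of a compound Poisson process are positive and
have a log-concave distribution function, then the probability of lying below a
fixed level is log-concave in the time parameter of the process. Keeping
finitely many poles in (\ref{spec}) turns $\tau_a$ into such a process, because a
mixture of exponential laws has a concave distribution function. Passing to the
limit, $S$ is log-concave. It remains so when extended by $1$ to $a<0$.

We now apply a standard device \cite{PB}. Fix $a>0$ and let
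$\kappa=-S'(a)/S(a)>0$. Then $S(b)\le S(a)e^{-\kappa(b-a)}$ for all real $b$, and
(\ref{main2}) gives
\[
\Prob(T>a)\le\kappa\,\E\,(T-a+1/\kappa)_+
\le\kappa\int_{a-1/\kappa}^\infty S(b)\,\d b\le e\,S(a).
\]
Thus, for all $t>0$ and $a>0$,
\be\label{tail}
\Prob(T>a)\le e\;\Prob_*(T>a).
\ee

\vskip.2cm
Suppose next that the starting point is uniformly distributed, on the graph as
well as on the chain. The hitting time of $O$ has Laplace transform
$\lambda/(l\gamma)$, so the transform of $\E(T-a)_+$ becomes
$e^{-a\lambda}/(l\gamma^2)$. The difference between chain and graph is
$D\,F_a\,\lambda_*/(l\gamma)$, which is completely monotone by (\ref{spec}) and
(\ref{D}). Both means equal $t/l$. With this initial condition, (\ref{main2})
therefore holds for {\em every} continuous convex $f$, increasing or not.

In the same way, (\ref{spec}) shows that $Q_*-Q$ has the Laplace transform
$(\lambda-\lambda_*)/\gamma^2=D\,\lambda_*/\gamma$. Hence $Q\le Q_*$. For
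$n\equiv1$ this reads
\be\label{heat}
Q(t)\le\frac{8l}{\pi^2}\sum_{j\ge0}\frac1{(2j+1)^2}
\exp\left[-\frac{(2j+1)^2\pi^2t}{8l^2}\right]\qquad\mbox{for all }t>0 .
\ee
Several Dirichlet vertices can be glued into one without changing $Q$, so
(\ref{heat}) answers the question of Ref.~\cite{BT}.

Equality in (\ref{heat}) at a single time forces the graph to be the segment.
Indeed, $Q_*-Q$ is the convolution of $-Q_*'>0$ with the positive measure whose
transform is $D$. Equality at $t$ means that this measure vanishes on $[0,t)$.
Then $Q=Q_*$ on $(0,t)$, and everywhere by analyticity. In particular
$\omega_0=\pi^2/(8l^2)$, which occurs only for a segment with $O$ at one end
\cite{Fr}.

The known long-time bounds are limiting cases. By (\ref{spec}), $Q\le Q_*$ implies
$\lambda\ge\lambda_*$ for $\gamma>-\omega_0^*$, and so $\Phi\ge\Phi_*$ and
$C\le C_*$. For the segment these are, in another language, the ground state
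bound of Ref.~\cite{KKT} for one $\delta$ potential and the torsion bound of
Ref.~\cite{MP}. Eq.~(\ref{lstar}) gives $C_*=8/3$ for the segment and $C_*=2/3$
for the ring.

\vskip.4cm
Two examples illustrate these results. For the complete graph on $N$ vertices
with equal links, Ref.~\cite{CDM} gives $C=16(N+1/N-11/6)/[N(N-1)]^2$. This
equals $8/3$ for $N=2$ and $2/3$ for $N=3$, as it must, since these graphs are the
segment and the ring. Comparing the ring with the segment of the same length also
provides a direct check of (\ref{D}). Eq.~(\ref{lstar}) gives
\be
D(\gamma)=\left[\frac{\tanh(l\sqrt{\gamma/2})}{\sqrt\gamma}\right]^2 ,
\ee
which is the square of a completely monotone function.

For a star with $N$ links of length $d$ meeting at $O$, one has
$\omega_j=(2j+1)^2\pi^2/(8d^2)$ and $w_j\omega_j=N/d$. For bounded $Tt$,
Eq.~(\ref{layer}) becomes
\be
P(T,t)=\frac Nd\,\exp\left[-\frac{\pi^2t}{8d^2}\right]
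I_0\left(\pi\sqrt{\frac{NTt}{2d^3}}\right)[1+O(1/t)] .
\ee

\vskip.6cm
Finally, let $N\ge1$ infinite legs be attached to arbitrary vertices of a finite
graph. Both main results then take a simpler form.

Each leg adds $\sqrt{2\gamma}$ to a diagonal entry of $M$. So (\ref{large})
still holds, and $\Lambda(k)=\lambda(k^2)$ extends from $k>0$ to a meromorphic
function. The motion is recurrent, so $\psi_\gamma\to1$ at each vertex as
$\gamma\to0^+$. The relation $\lambda=\gamma\int\psi_\gamma$ then gives
$\lambda\sim N\sqrt{\gamma/2}$. Thus $\Lambda$ is analytic at $0$, with
$\Lambda(0)=0$ and $\Lambda'(0)=N/\sqrt2$. By the spectral theorem $G_\gamma(O)$
is a Stieltjes function, and hence so is $1/(\gamma G_\gamma(O))$
\cite[Ch.~7]{SSV}. In view of its behavior at $0$ and $\infty$, we have again
$\lambda/\gamma=\int\rho(\d\omega)/(\gamma+\omega)$, where $\rho$ is now a
positive measure on $(0,\infty)$ whose support begins at $\omega_0=0$.

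\vskip.2cm\noindent
i) {\em As $t\to\infty$, Eq.~(\ref{gauss}) holds uniformly over all $T>0$.} For
$y\ge y_0$ the proof through (\ref{univ}) is unchanged. For $y\le y_0$ write
\[
P(T,t)=\int\frac{\d k}{\pi i}\;\frac{\Lambda(k)}k\;e^{t[k^2-y\Lambda(k)]}.
\]
The saddle point $k_y=\sqrt{\gamma_y}$ and $\Phi(y)$ both tend to $0$ with $y$.
Fix a small $\theta_0$ such that $\Lambda$ is analytic for $|k|\le2\theta_0$.
Integrate along $k=k_y+i\theta$, $|\theta|\le\theta_0$, then horizontally to the
rays $\arg k=\pm\pi/3$, and along these to infinity. Off the vertical part,
$|k|\ge\theta_0$, $\Re k^2\le-|k|^2/2$ and $|\Lambda|\le K|k|$. For small $y_0$
these pieces are thus exponentially small in $t$ relative to $e^{-t\Phi}$,
uniformly in $y$. On the vertical part use (\ref{lap}), with $t$ in place of $z$
and $q=\chi\theta^2$, where $\chi=1-y\Lambda''(k_y)/2$. The result is
\[
P(T,t)=\frac{\Lambda(k_y)}{k_y}\,\frac{e^{-t\Phi(y)}}{\sqrt{\pi\chi t}}\;
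[1+O(1/t)] .
\]
This is (\ref{gauss}), because $\chi=2y\gamma_y|\lambda''(\gamma_y)|$.

\vskip.2cm\noindent
ii) {\em The half-line is extremal, and the factor $e$ of (\ref{tail}) is not
needed.} As in the study of return times in Ref.~\cite{GN}, we use the potential
$h$ of a unit current from $O$ to infinity. It is linear on each link, vanishes
at $O$ and obeys Kirchhoff conditions elsewhere. Its slope is $1$ on one leg and
$0$ on the others. Then $h\ge0$ by the maximum principle, and $|h'|\le1$ because
the total current through each level is $1$. It\^o's formula on graphs \cite{FS}
gives $h(x(t))={\cal M}_t+T/2$, where ${\cal M}$ is a continuous martingale with
quadratic variation at most $t$. Since $T$ grows only when $h=0$, Skorokhod's
lemma yields $T/2=\max_{t'\le t}(-{\cal M}_{t'})$. Writing $-\cal M$ as a
time-changed Brownian motion, we see that $T/2$ is at most the maximum of that
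motion over $[0,t]$. Therefore
\be
\Prob(T>a)\le{\rm erfc}\left(\frac a{\sqrt{8t}}\right)
\qquad\mbox{for all }a>0,\ t>0,
\ee
with equality for a half-line starting at $O$.

\end{document}
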